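\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathbb Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Cov}{Cov}

\title[The $\gamma$-quantized $R$-transform at an arbitrary base point]{The $\gamma$-quantized $R$-transform at an arbitrary base point}
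\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuenca and Dołęga found an identity of formal power series that ties the limiting measure of a discrete $N$-particle system at high temperature to the germ of its Jack generating function at $(1,\dots,1)$. We prove an analytic functional equation in which $(1,\dots,1)$ is replaced by any point whose coordinates stay in a compact subset of $(0,\infty)$ and have a limiting distribution. The limiting measure needs only a logarithmic moment, without which the equation degenerates. The main step is a ratio limit theorem for Jack polynomials with all $N$ variables nontrivial, valid for every value of $\gamma=\lim N\theta>0$. We also obtain the free energy of these polynomials, and we prove crystallization for Jack measures with inhomogeneous variables and general Jack-positive specializations.
\end{abstract}

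\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\Y(N)$ be the set of partitions $\la_1\ge\dots\ge\la_N\ge0$. Given $\theta>0$, each $\la\in\Y(N)$ defines $N$ particles $\mathcal L_i=\la_i-\theta(i-1)$. We work in the \emph{high temperature regime}
\[
N\to\infty,\qquad N\theta\to\gamma\in(0,\infty).
\]
Cuenca and Dołęga \cite{CD1} showed that the limit $\mu$ of the empirical measures $\frac1N\sum_i\delta_{\mathcal L_i}$ is encoded by the Taylor coefficients of the Jack generating function at $(1^N)$. In the limit these give the quantized $\gamma$-cumulants $\kappa_n$, and $\sum\kappa_nw^n/n$ is the $\gamma$-quantized $R$-transform. Write $g^{\uparrow n}=g(g+1)\cdots(g+n-1)$, define $c_n$ by $\exp(\sum\kappa_nw^n/n)=1+\sum c_nw^n/\gamma^{\uparrow n}$, and let $M$ be the moment generating function of $\mu$. The main theorem of \cite{CD2} is the identity of formal series in $z^{-1}$
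\begin{equation}\label{eq:CD}
1+\sum_{n\ge1}\frac{(-1)^nc_n}{z^{\uparrow n}}
=\exp\left(\gamma\,\widetilde{\mathcal L}\left\{\frac1{1-e^{-t}}\Big(M(-t)-\frac{e^{\gamma t}-1}{\gamma t}\Big)\right\}(z)\right),
\end{equation}
where $\widetilde{\mathcal L}$ is the termwise Laplace transform. They used it to show that the limits of pure Jack measures crystallize into intervals separated by unit gaps.

Identity \eqref{eq:CD} is formal, it needs all moments, and it is attached to the point $(1^N)$. We remove all three restrictions. The last is the serious one. The proof of \eqref{eq:CD} rests on the binomial expansion of the Jack polynomial $P_\la$ around $(1^N)$. Around a general point $x=(x_1,\dots,x_N)$, even the existence of a limit is a question about $P_\la$ with all variables nontrivial.

For fixed $\theta$, the logarithmic asymptotics of such polynomials were found by Guionnet and Huang \cite{GH}. At high temperature, the works \cite{BGCG,MP,Zh} treat Bessel and Heckman--Opdam functions with boundedly many nontrivial variables, through cumulants, the Markov--Krein correspondence and the Dirichlet process. Mergny \cite{Me} proved that the resulting continuous convolution preserves positivity. These results do not reach a general base point.

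\subsection{The functional equation}

Let $\cP$ be the set of probability measures $\nu=(\nu_k)$ on $\Z_{\ge0}$ with $\sum\nu_k\log(1+k)<\infty$. Convergence in $\cP$ means weak convergence together with convergence of this sum. For $\nu\in\cP$ put
\[
h_j=\gamma\sum_{k>j}\nu_k,\qquad b_j=j-h_j,\qquad
\mu(dt)=\frac1\gamma\sum_{j\ge0}\mathbf 1_{[b_{j-1}+1,\,b_j]}(t)\,dt,\qquad
W_\nu(z)=\prod_{j\ge0}\frac{z+b_j}{z+j}.
\]
Note that $b_j-b_{j-1}-1=\gamma\nu_j$. The particles with $\la_i=j$ are equally spaced. So if $\nu_\la:=\frac1N\sum_i\delta_{\la_i}$ tends to $\nu$, then the empirical measure of the $\mathcal L_i$ tends to $\mu$.

Fix a compactly supported probability measure $\sigma$ on $(0,\infty)$, and let $x_-\le x_+$ be the extreme points of its support.

\begin{definition}
A sequence of triples $(\theta,\la,x)$, with $\la\in\Y(N)$ and $x\in(0,\infty)^N$, is \textbf{admissible} if $N\to\infty$, $N\theta\to\gamma$, $\nu_\la\to\nu$ in $\cP$, all $x_i$ lie in one interval $I=[c,C]\subset(0,\infty)$, and $\frac1N\sum_i\delta_{x_i}\to\sigma$ weakly.
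\end{definition}

A compactly supported probability measure $P$ on $[0,\infty)$ has a \emph{Krein function} $\xi_P\colon(0,\infty)\to[0,1]$, defined by
\[
w\int\frac{P(dx)}{w-x}=\exp\int_0^\infty\frac{\xi_P(t)\,dt}{w-t},\qquad w\notin\R;
\]
see \cite{Ke}. We write $\Dir(\alpha)$ for the Dirichlet process with parameter measure $\alpha$ \cite{Fe}. For $z>\gamma$, let $\E_z$ denote expectation over $P\sim\Dir\big((z-\gamma)\delta_0+\gamma\sigma\big)$.

\begin{theorem}\label{thm:main}
For all $\gamma>0$, $\nu\in\cP$ and $\sigma$, there is a nonzero power series $\phi$ with nonnegative coefficients, convergent for $|y|<x_+$, with the following properties.
\begin{enumerate}
\item[(i)] For every admissible sequence, every $r\ge1$ and all $w_1,\dots,w_r\in(0,x_+)$,
\[
\frac{P_\la(y_1,\dots,y_r,x_{r+1},\dots,x_N;\theta)}{P_\la(w_1,\dots,w_r,x_{r+1},\dots,x_N;\theta)}\longrightarrow\prod_{i=1}^r\frac{\phi(y_i)}{\phi(w_i)},
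\]
locally uniformly for complex $|y_i|<x_+$.
\item[(ii)] Let $R=\log\phi$ on $(0,x_+)$, and let $M(-t)=\int e^{-ts}\mu(ds)$. For every $z>\gamma$,
\begin{equation}\label{eq:main}
\E_z\exp\Big(-\int_0^{x_+}\xi_P\,dR\Big)=W_\nu(z)
=\exp\left(\gamma\int_0^\infty\frac{e^{-zt}}{1-e^{-t}}\Big(M(-t)-\frac{e^{\gamma t}-1}{\gamma t}\Big)dt\right).
\end{equation}
In particular, $R$ and $\sigma$ determine $\mu$.
\end{enumerate}
\end{theorem}

We call $R$ the \emph{$\gamma$-quantized $R$-transform of $\mu$ at $\sigma$}. For $\sigma=\delta_1$, equation \eqref{eq:main} reduces to \eqref{eq:CD}; see Remark~\ref{rem:recover}. The moment condition cannot be weakened: $W_\nu$ vanishes identically when $\sum\nu_k\log(1+k)=\infty$.

The series $\phi$ is built from the limits in the next theorem. Let $\la+e_j$ be obtained from $\la$ by raising one part from $j$ to $j+1$, and put
\[
J=J_\nu=\{j:\ \min\supp\nu\le j<\sup\supp\nu\}.
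\]

\begin{theorem}\label{thm:ratio}
For each $j\in J$ there is a number $q_j=q_j(\nu,\sigma)$ such that, along every admissible sequence for which $\la$ has a part equal to $j$,
\[
\frac{P_{\la+e_j}(x;\theta)/P_{\la+e_j}(1^N;\theta)}{P_\la(x;\theta)/P_\la(1^N;\theta)}\longrightarrow e^{q_j}.
\]
If $\nu$ has finite support, $q$ is the unique fixed point of the explicit contraction \eqref{eq:Phi}. In general, $q_j$ is the infimum of these fixed points over the truncations of $\nu$ defined in Section~\ref{sec:strips}. One has $\phi=\phi_{\nu,q}$, as defined in \eqref{eq:phi}.

If moreover $|\la|/N\to\sum k\nu_k<\infty$, then
\begin{equation}\label{eq:free}
\frac1N\log\frac{P_\la(x;\theta)}{P_\la(1^N;\theta)}\longrightarrow\frac1\gamma\sum_{j:\,h_j>0}h_j\int_0^1q_j\big((1-t)\delta_0+t\nu,\ \sigma\big)\,dt.
\end{equation}
\end{theorem}

It is this theorem that computes $R$ from $\mu$. When $\sigma$ is not a point mass, we do not claim that \eqref{eq:main} by itself has only one solution $R$.

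\subsection{Crystallization for inhomogeneous Jack measures}

Let $Q_\la$ be the basis of Jack symmetric functions dual to $P_\la$. A specialization $\rho$ is Jack-positive if $Q_\la(\rho)\ge0$ for all $\la$.

\begin{theorem}\label{thm:crystal}
Let $N\theta\to\gamma$, and let $x\in[c,C]^N$ have empirical measures tending to $\sigma$. Let $\rho_N$ be Jack-positive specializations such that $R_N(y)=\log\sum_nQ_{(n)}(\rho_N)y^n$ is finite on $[0,C]$ and converges in $C^1[0,C]$ to a function $R$. Then
\[
F(z)=\frac1{\Gamma(z)}\,\E_z\exp\Big(-\int_0^{x_+}\xi_P\,dR\Big)
\]
extends to an entire function whose zeros $\ell_1>\ell_2>\cdots$ are real and simple. With $\ell_0=\gamma+1$, they satisfy $\ell_k-\ell_{k+1}\ge1$ for $k\ge0$, and $\ell_{k+1}+k\to0$.

If $\la\in\Y(N)$ is drawn with probability proportional to $Q_\la(\rho_N)P_\la(x)$, then the empirical measure of the $\mathcal L_i$ converges weakly, in probability, to the measure with density
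\[
\frac1\gamma\sum_{k\ge0}\mathbf 1_{[1-\ell_k,\,-\ell_{k+1}]}.
\]
\end{theorem}

The three families treated in \cite[Section 7]{CD2} have $x=(1^N)$. No hypothesis on the zeros is needed here, whereas one is assumed there in the alpha case. For limit shapes of other Jack measures at high temperature, obtained by moment methods, see \cite{Mo,CDM}.

The proofs use two exact recursions. Removing a variable bounds the logarithmic derivatives of $P_\la$ in terms of the ratios in Theorem~\ref{thm:ratio}. Removing a row gives bounds in the opposite direction. Both steps are monotone by the FKG inequality, and their composition is a contraction. The passage from monotonicity to $L^1$ contraction follows the principle of Crandall and Tartar \cite{CT}. The propagation of an extremal ratio in Lemma~\ref{lem:u-to-q} is a classical device from ratio limit theorems for random walks, as in \cite{Kes}.

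\section{Jack polynomials and two recursions}

\subsection{Notation}

Put $\Omega_\la(x)=P_\la(x;\theta)/P_\la(1^N;\theta)$. Its monomial coefficients are nonnegative, so $\log\Omega_\la$ is an increasing, symmetric and convex function of $(\log x_1,\dots,\log x_N)$. We write
\[
u_\la(y\mid x')=y\,\partial_y\log\Omega_\la(y,x')\ge0.
\]

Let $\cE$ be the lattice of finitely supported sequences $\ep=(\ep_0,\ep_1,\dots)$ of zeros and ones. Let $|\ep|=\sum\ep_j$, and let $\cE_K$ consist of those $\ep$ with $\ep_j=0$ for $j\ge K$. The diagram $\la\pm\ep$ has columns $\la'_{j+1}\pm\ep_j$. With $e_j$ the unit vectors, this agrees with the notation $\la+e_j$.

An object attached to $\nu$ and $\gamma$ is attached to $\la$ by using $\nu_\la$ and $N\theta$. For example, $b_j(\la)=j-\theta\la'_{j+1}$.

For fixed $\gamma$, convergence $\nu^{(n)}\to\nu$ in $\cP$ is equivalent to $\sum_j|h_j^{(n)}-h_j|/(j+1)\to0$. Hence $W_\nu(z)$ is positive and jointly continuous in $(\gamma,\nu,z)$ for $z>\gamma$. The function $W_\nu(z)/\Gamma(z)$ is entire. Its zeros are simple and are exactly the points $-b_j$, $j\ge0$. In particular $W_\nu$ determines $\nu$.

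We use the FKG inequality \cite{FKG,KR} in the following form. Suppose that a probability measure has a log-supermodular weight on a sublattice of $\cE$, or a log-supermodular density on a product of intervals. Multiply it by a nonnegative increasing function and normalize. Then the mean of every nonnegative increasing function weakly increases. A decreasing multiplier has the opposite effect. For infinite sublattices this follows by restricting to $\cE_K$ and letting $K\to\infty$.

\subsection{Removing a variable}\label{sec:strips}

For $\nu\in\cP$ and $\ep\in\cE_K$ define
\begin{equation}\label{eq:P}
\bP_\nu(\ep)=\prod_{0\le i<j<K}\frac{b_j+\ep_j-b_i-\ep_i}{b_j-b_i}\;
\prod_{0\le i<K}\frac{(b_i+\gamma)^{1-\ep_i}D_{i,K}^{\ep_i}}{i+\gamma}\;
\prod_{j\ge K}\frac{b_j+\gamma}{j+\gamma},
\end{equation}
where
\[
D_{i,K}=(b_K-b_i-1)\prod_{j>K}\Big(1+\frac{\gamma\nu_j}{b_{j-1}-b_i}\Big).
\]
The value does not depend on $K$, because $D_{i,K}=\frac{b_K-b_i-1}{b_K-b_i}D_{i,K+1}$. It is nonnegative and continuous in $(\gamma,\nu)$.

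\begin{lemma}\label{lem:branch}
For $\la\in\Y(N)$,
\[
\Omega_\la(y,x')=\sum_\ep\bP_\la(\ep)\,y^{|\ep|}\,\Omega_{\la-\ep}(x').
\]
The weight $\bP_\la(\ep)$ vanishes unless $\la-\ep\in\Y(N-1)$.
\end{lemma}

\begin{proof}
The last assertion is read off from \eqref{eq:P}. By \cite[Sections VI.7 and VI.10]{Mac}, the coefficient of $y^{|\ep|}\Omega_{\la-\ep}(x')$ is $\psi\,P_{\la-\ep}(1^{N-1})/P_\la(1^N)$. Here, with $a$ and $l$ the arm and leg lengths,
\[
P_\la(1^N)=\prod_{(i,j)\in\la}\frac{N\theta+j-1-\theta(i-1)}{a+\theta l+\theta},\qquad
\psi=\prod_s\frac{\beta_{\la-\ep}(s)}{\beta_\la(s)},\qquad
\beta(s)=\frac{a+\theta l+\theta}{a+\theta l+1}.
\]
The product in $\psi$ runs over the boxes whose row meets the removed strip and whose column does not.

Take $K\ge\la_1$, and write $\gamma=N\theta$ and $b_j=b_j(\la)$. The numerators in the first formula telescope in each column and contribute $\prod_{i<K}(b_i+\gamma)^{1-\ep_i}/(i+\gamma)$. Let $\Gamma_\theta(t)=\theta^{t/\theta}\Gamma(t/\theta)$, so that $\Gamma_\theta(t+\theta)=t\,\Gamma_\theta(t)$. Grouping the rows by length gives
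\[
\prod_{s\in\la}(a+\theta l+\theta)=\prod_{0\le i<j\le K}\Gamma_\theta(b_j-b_i-1+\theta)\Big/\prod_{0\le i\le j<K}\Gamma_\theta(b_j-b_i+\theta).
\]
Passing to $\la-\ep$ replaces $b_j$ by $b_j+\theta\ep_j$. Put $d=b_j-b_i$. In the ratio of the two hook products, a pair $i<j<K$ contributes $\frac{d-1}d$ if $(\ep_i,\ep_j)=(1,0)$, contributes $\frac{d+\theta}{d-1+\theta}$ if $(\ep_i,\ep_j)=(0,1)$, and contributes $1$ otherwise. The pair $(i,K)$ contributes $(b_K-b_i-1)^{\ep_i}=D_{i,K}^{\ep_i}$.

Finally, telescoping along rows, $\psi$ is the product of $\frac{(d-1+\theta)(d+1)}{d(d+\theta)}$ over the pairs $i<j$ with $(\ep_i,\ep_j)=(0,1)$. The total factor for such a pair is $\frac{d+1}d$. This gives \eqref{eq:P}.
\end{proof}

For $K\in\supp\nu$, the \emph{truncation} $\nu^K$ is obtained by moving the mass of $(K,\infty)$ to $0$. Its parameters are $b_j+h_K$ for $0\le j\le K$. We have $\nu^K\to\nu$ in $\cP$ as $K\to\sup\supp\nu$. If $\nu$ has finite support, this limit simply means $K=\max\supp\nu$.

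\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(a)] $\bP_\nu$ is a probability measure, continuous in $(\gamma,\nu)$ for the total variation norm.
\item[(b)] It is log-supermodular. With the convention $\ep_{-1}=1$, its support is the sublattice
\[
\cS=\{\ep\in\cE:\ \ep_{j-1}\le\ep_j\text{ whenever }\nu_j=0\}.
\]
\item[(c)] On $\cE_K$, the weight $\bP_\nu$ is $\bP_{\nu^K}$ times an increasing function.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:branch} at $(1^N)$ shows that $\bP_\la$ has mass one. By continuity, so does $\bP_\nu$ for finitely supported $\nu$. By Fatou's lemma the mass is at most one in general.

Now condition $\nu$ on $[0,K]$ and replace $\gamma$ by $\gamma-h_K$. This changes neither the differences $b_j-b_i$ nor the sums $b_i+\gamma$ for $i,j\le K$. Since $D_{i,K}\ge b_K-b_i-1$, comparing the two versions of \eqref{eq:P} gives
\[
\bP_\nu(\cE_K)\ge\prod_{j\ge0}\Big(1-\frac{\min(h_j,h_K)}{j+\gamma}\Big).
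\]
The right side tends to $1$ as $K\to\infty$. So the mass is one, and continuity follows from Scheffé's lemma.

(b) Each pair factor is log-supermodular because $d^2\ge(d+1)(d-1)$. The other factors depend on one coordinate each. Inspecting which factors vanish gives $\cS$.

(c) The pair factors of the two weights agree. Up to a constant, the multiplier is $\prod_{i<K}\alpha_i^{1-\ep_i}\delta_i^{\ep_i}$, where $\alpha_i=\frac{b_i+\gamma}{b_i+h_K+\gamma}\le1$ and $\delta_i\ge1$ is the infinite product in $D_{i,K}$. If $h_K=0$, the multiplier is $1$.
\end{proof}

Put $k_0=\min\supp\nu$. The least element of $\cS$ is $\ep^\circ=\mathbf 1_{[0,k_0)}$, and the coordinates outside $J$ are constant on $\cS$. Two comparable elements of $\cS$ are joined inside $\cS$ by switching on one coordinate at a time, always the largest remaining one.

For $j\in J$, let $j'$ be the least element of $\supp\nu$ above $j$, and put $\ep^{(j)}=\ep^\circ+\mathbf 1_{(j,j')}$. Both $\ep^{(j)}$ and $\ep^{(j)}+e_j$ lie in $\cS$.

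\subsection{Removing a row}

Given $0<x_1\le\dots\le x_N$, let $P=\sum p_i\delta_{x_i}$, where $p$ has the Dirichlet distribution with parameters $(\theta,\dots,\theta)$. Let $\zeta_i\in[x_i,x_{i+1}]$, $1\le i<N$, be the roots of $\sum_ip_i\prod_{l\ne i}(t-x_l)$. Then $\xi_P$ is the indicator function of $(0,x_1)\cup\bigcup_i(\zeta_i,x_{i+1})$, and
\[
T:=\Big(\int x^{-1}P(dx)\Big)^{-1}=\frac{x_1\cdots x_N}{\zeta_1\cdots\zeta_{N-1}}\in[x_1,x_N]
\]
is a decreasing function of $\zeta$.

For distinct $x_i$, the vector $\zeta$ has the Dixon--Anderson density, proportional to
\[
\prod_{i<j}(\zeta_j-\zeta_i)\prod_{i,l}|\zeta_i-x_l|^{\theta-1}.
\]
This density is log-supermodular. The inequalities that we deduce from this extend to coinciding $x_i$ by continuity.

We need the following known facts. For a partition $\la$ one has \cite[Section 6]{OO}
\begin{equation}\label{eq:OO}
\Omega_\la(x)=\E\big[T^{\la_N}\,\Omega_{(\la_1,\dots,\la_{N-1})}(\zeta)\big].
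\end{equation}
Starting from $\Omega_{\la_1}(x_1)=x_1^{\la_1}$, this recursion defines a positive function $\Omega_\la$ for every $\la\in\R^N$. It is the Heckman--Opdam hypergeometric function of type A, and it is symmetric in the $N$ numbers $\la_i-\theta(i-1)$; see \cite[Section 6]{BG}, \cite[Section 2]{AB} and \cite{HR}.

Part (c) below is the eigenvalue equation for the $Q$-operator of \cite{KMS}.

\begin{lemma}\label{lem:rows}
\begin{enumerate}
\item[(a)] $x_1\le\Omega_{\la+e_j}(x)/\Omega_\la(x)\le x_N$.
\item[(b)] If $\kappa\in\Y(N-1)$ has a part equal to $j$, and $s=b_j(\kappa)+(N-1)\theta$, then
\[
\E\big[T^s\,\Omega_{\kappa+e_j}(\zeta)\big]=\E\big[T^{s+1}\,\Omega_\kappa(\zeta)\big].
\]
\item[(c)] Let $L\ge1$ be an integer and let $P\sim\Dir(L\theta\delta_0+\theta\sum_i\delta_{x_i})$. Let $\zeta_1\le x_1\le\dots\le\zeta_N\le x_N$ be such that $\xi_P$ is the indicator function of $\bigcup_i(\zeta_i,x_i)$. Then
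\[
\E\,\Omega_\la(\zeta)=W_\la\big((N+L)\theta\big)\,\Omega_\la(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the symmetry to move the parameter that changes to the last position. Then apply \eqref{eq:OO} and $T\in[x_1,x_N]$.

(b) The two sides are $\Omega_{(\kappa+e_j,s)}(x)$ and $\Omega_{(\kappa,s+1)}(x)$. Their shifted parameters agree, except that $b_j(\kappa)$ and $b_j(\kappa)+1$ are interchanged.

(c) Apply \eqref{eq:OO} to $\la$ padded with $L$ zero parts, and let $L$ of the variables tend to $0$. With $z=(N+L)\theta$ we get
\[
\frac{\E\,P_\la(\zeta)}{P_\la(x)}=\frac{P_\la(1^{N+L-1})}{P_\la(1^{N+L})}=\prod_{(i,j)\in\la}\frac{z+j-1-\theta i}{z+j-1-\theta(i-1)}.
\]
Telescoping in each column gives $W_\la(z)$.
\end{proof}

For measures on a fixed compact interval, the law $\Dir(\alpha)$ is weakly continuous in $\alpha\ne0$ \cite{ST}. Also, $P\mapsto\xi_P$ is continuous into the weak-$*$ topology of $L^\infty$, since the moments of $\xi_P$ are polynomials in those of $P$. We use these two facts whenever we pass to the limit in an expectation over $\zeta$.

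\section{A monotone contraction}

For $q\in\R^J$, write $q\cdot\ep=\sum_{j\in J}q_j\ep_j$ and define
\begin{equation}\label{eq:phi}
\phi_{\nu,q}(y)=\sum_{\ep\in\cS}\bP_\nu(\ep)\,y^{|\ep|}e^{-q\cdot\ep}.
\end{equation}
Where this sum is finite, let $A_{\nu,q}(y)$ be the mean of $|\ep|$ under the normalized summands. Inside the disc of convergence, $A_{\nu,q}=y\phi_{\nu,q}'/\phi_{\nu,q}$.

For a continuous function $v$ on $I=[c,C]\supset\supp\sigma$, define
\[
Z_v(s)=\E\Big[T^{s+\gamma}\exp\Big(-\int_I\xi_P(t)v(t)\frac{dt}t\Big)\Big],\qquad
B_v(s)=\log\frac{Z_v(s+1)}{Z_v(s)},
\]
where $P\sim\Dir(\gamma\sigma)$ and $T=(\int x^{-1}dP)^{-1}$. Then $B_v(s)\in[\log x_-,\log x_+]$. It is increasing in $s$ by Hölder's inequality. It does not depend on $I$, because $\xi_P$ is deterministic outside $[x_-,x_+]$.

\begin{lemma}\label{lem:AB}
\begin{enumerate}
\item[(a)] Let $K\in\supp\nu$, $q\in\R^J$ and $q'\in\R^{J_{\nu^K}}$, with $q_j\le q'_j$ for all common indices. Then $A_{\nu,q}(y)\ge A_{\nu^K,q'}(y)$ whenever $\phi_{\nu,q}(y)<\infty$.
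\item[(b)] If $\nu$ has finite support, there is $\varkappa<1$ such that, for $q,q'\in[\log c,\log C]^J$,
\[
\int_I(A_{\nu,q'}-A_{\nu,q})^+\frac{dy}y\le\varkappa\sum_j(q_j-q'_j)^+.
\]
\item[(c)] If $s_{j+1}\ge s_j+1$ for all $j$, then
\[
\sum_j\big(B_v(s_j)-B_{v'}(s_j)\big)^+\le\int_I(v'-v)^+\frac{dt}t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By FKG, conditioning on the decreasing event $\cE_K$ lowers the mean of $|\ep|$. By Lemma~\ref{lem:P}(c), the conditioned law is the law defining $A_{\nu^K,q'}$ times an increasing function. Indeed, the coordinates that are not common indices are constant under the conditioned law. Apply FKG again.

(b) By FKG, $A_{\nu,q}$ is decreasing in $q$. So we may replace $q'$ by $\min(q,q')$ and assume $q'\le q$. The integral then equals $f(C)-f(c)$, where $f=\log(\phi_{\nu,q'}/\phi_{\nu,q})$. Clearly $f(C)\le\sum(q_j-q'_j)$. By Jensen's inequality, $f(c)\ge\sum(q_j-q'_j)\pi_j$, where $\pi_j$ is the probability of $\ep_j=1$ under the law with parameters $q$ and $y=c$. These probabilities are bounded below by a positive constant on the compact cube.

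(c) First let $v\le v'$, and put $\Lambda(s)=\log(Z_v(s)/Z_{v'}(s))$. Then $0\le\Lambda\le\int_I(v'-v)\,dt/t$.

We claim that $\Lambda$ is increasing. By approximation, we may take $\sigma$ uniform on $N$ distinct points. Then $e^{-\Lambda(s)}$ is the mean of $\exp(-\int_I\xi_P(v'-v)\,dt/t)$, an increasing function of $\zeta$. The mean is taken under the Dixon--Anderson density times a product of functions of single coordinates. Raising $s$ multiplies this density by a positive power of the decreasing function $T$. So the claim follows from FKG.

Now $B_v(s)-B_{v'}(s)=\Lambda(s+1)-\Lambda(s)\ge0$, and the intervals $(s_j,s_j+1)$ are disjoint. This proves the bound when $v\le v'$, and it shows that $B_v$ is decreasing in $v$. In general, replace $v'$ by $\max(v,v')$.
\end{proof}

For finitely supported $\nu$, define a map of the cube $[\log c,\log C]^J$ to itself by
\begin{equation}\label{eq:Phi}
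\Phi_\nu(q)_j=B_{A_{\nu,q}}(b_j),\qquad j\in J.
\end{equation}

\begin{corollary}\label{cor:contr}
We have $\|(\Phi_\nu(q)-\Phi_\nu(q'))^+\|_1\le\varkappa\|(q-q')^+\|_1$. Hence $\Phi_\nu$ has a unique fixed point $q^\nu$, which does not depend on $I$. If $q_j\le\Phi_\nu(q)_j$ for every $j$ with $q_j>q_j^\nu$, then $q\le q^\nu$. The same holds with all three inequalities reversed.
\end{corollary}

\begin{proof}
Combine parts (b) and (c) of Lemma~\ref{lem:AB}, using $b_{j+1}\ge b_j+1$. Adding the estimate to the one with $q$ and $q'$ exchanged shows that $\Phi_\nu$ is an $\ell^1$ contraction. Its fixed point lies in $[\log x_-,\log x_+]^J$. Under the stated condition, $\|(q-q^\nu)^+\|_1\le\varkappa\|(q-q^\nu)^+\|_1$, so this norm is zero. The reversed statement is proved in the same way.
\end{proof}

\section{The $\gamma$-quantized $R$-transform at $\sigma$}

\subsection{Preliminary lemmas}

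Fix $\gamma$, $\nu$, $\sigma$ and $I$. We work in one of two classes of sequences. The \emph{full class} consists of all admissible sequences with variables in $I$. If $\nu$ has finite support, the \emph{bounded class} consists of those that also satisfy $\la_1\le\max\supp\nu$.

For $j\in J$, let $\overline q_j$ and $\underline q_j$ be the largest and smallest limits of
\[
\log\big(\Omega_{\la+e_j}(x)/\Omega_\la(x)\big)
\]
along sequences in the class. They lie in $[\log c,\log C]$ by Lemma~\ref{lem:rows}(a), and they are attained by a diagonal argument.

A \emph{marked sequence} is a sequence in the class in which one variable $y_N$ is singled out, with $y_N\to y\in(0,\infty)$. The marked variable may lie outside $I$. The other variables are denoted by $x'$. For $\ep\in\cS$ and large $N$, Lemma~\ref{lem:P} gives $\bP_\la(\ep)>0$. So $(\la-\ep,x')$ is defined and belongs to the class. Put
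\[
Y_N(\ep)=\Omega_{\la-\ep}(x')/\Omega_{\la-\ep^\circ}(x').
\]

\begin{lemma}\label{lem:local}
Every marked sequence has a subsequence along which $Y_N$ converges on $\cS$ to a positive function $Y$. The function $Y(\ep)e^{\overline q\cdot\ep}$ is increasing, and $Y(\ep)e^{\underline q\cdot\ep}$ is decreasing. If $y_N\le\min x'$, or if $u_\la(y_N\mid x')$ is bounded, then along this subsequence
\begin{equation}\label{eq:local}
\frac{\Omega_\la(y_N,x')}{\Omega_{\la-\ep^\circ}(x')}\longrightarrow\sum_{\ep\in\cS}\bP_\nu(\ep)\,y^{|\ep|}\,Y(\ep)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Compare $\la-\ep$ and $\la-\ep^\circ$ with their intersection. Lemma~\ref{lem:rows}(a) shows that $Y_N(\ep)$ is bounded above and below for fixed $\ep$. It also gives
\[
Y_N(\ep)\le\mathrm{const}\cdot(\min x')^{-|\ep|}\qquad\text{whenever }\bP_\la(\ep)>0.
\]
So a convergent subsequence exists. If $\ep$ and $\ep+e_j$ lie in $\cS$, then $e^{\underline q_j}\le Y(\ep)/Y(\ep+e_j)\le e^{\overline q_j}$ by definition. This gives the two monotonicity statements.

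The left side of \eqref{eq:local} equals $\sum_\ep\bP_\la(\ep)y_N^{|\ep|}Y_N(\ep)$. Since $\bP_\la\to\bP_\nu$ in total variation, the part with $|\ep|\le n$ converges for each $n$. If $y_N\le\min x'$, the factors $y_N^{|\ep|}Y_N(\ep)$ are uniformly bounded, so the whole sum converges. In the other case, note that $u_\la(y_N\mid x')$ is the mean of $|\ep|$ under the normalized summands. By Markov's inequality, the terms with $|\ep|>n$ carry a fraction $O(1/n)$ of the sum.
\end{proof}

\begin{lemma}\label{lem:q-to-u}
Let $K\in\supp\nu$, and let $q'\in\R^{J_{\nu^K}}$ satisfy $q'_j\ge\overline q_j$ for all common indices. Then every marked sequence satisfies
\[
\liminf u_\la(y_N\mid x')\ge A_{\nu^K,q'}(y).
\]
In the bounded class, we also have $\limsup u_\la(y_N\mid x')\le A_{\nu,\underline q}(y)$.
\end{lemma}

\begin{proof}
For the lower bound, pass to a subsequence that attains the lower limit; we may assume this limit is finite. By Lemma~\ref{lem:local}, the normalized summands converge to the law proportional to $\bP_\nu(\ep)y^{|\ep|}Y(\ep)$. This is the law defining $A_{\nu,\overline q}(y)$ times a positive increasing function; in particular $\phi_{\nu,\overline q}(y)<\infty$. Now apply Fatou's lemma, FKG and Lemma~\ref{lem:AB}(a).

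In the bounded class all sums are finite. The upper bound follows from FKG and the fact that $Ye^{\underline q\cdot\ep}$ is decreasing.
\end{proof}

\begin{lemma}\label{lem:u-to-q}
Let $v$ be continuous on $I$. Suppose that $\liminf u_\la(y_N\mid x')\ge v(y)$ for all marked sequences with $y_N\in I$. Then $\overline q_j\le B_v(b_j)$ for all $j\in J$. If instead $\limsup u_\la(y_N\mid x')\le v(y)$ for all such sequences, then $\underline q_j\ge B_v(b_j)$.
\end{lemma}

\begin{proof}
We prove the first statement. The second follows by reversing the inequalities. Call a sequence in the class \emph{extremal} if $\Omega_{\la+e_j}(x)/\Omega_\la(x)\to e^{\overline q_j}$.

\emph{Step 1: long chains of extremal sequences.} Take an extremal sequence and mark its smallest variable. Apply \eqref{eq:local} to $\la$ and to $\la+e_j$, along a subsequence. This writes $e^{\overline q_j}$ as an average, with positive weights, of the numbers
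\[
\lim\frac{\Omega_{\la+e_j-\ep}(x')}{\Omega_{\la-\ep}(x')},\qquad\ep\in\cS.
\]
Each of them is at most $e^{\overline q_j}$, so each equals $e^{\overline q_j}$. Thus $(\la-\ep,x')$ is extremal for every $\ep\in\cS$.

Fix $n$ and repeat this $n$ times, each time choosing $\ep=\ep^{(j)}$ or $\ep=\ep^{(j)}+e_j$. After renaming, we obtain a sequence $(\la,x)$ such that $(\la+ie_j,x)$ is extremal for each $i=0,\dots,n-1$. In particular,
\begin{equation}\label{eq:chain}
\Omega_{\la+ne_j}(x)/\Omega_\la(x)\longrightarrow e^{n\overline q_j}.
\end{equation}

\emph{Step 2: growth along a chain.} Let $\kappa=(\la_1,\dots,\la_{N-1})$. Since $j\ge k_0$ and the number of parts equal to $k_0$ tends to infinity, the last part $\la_N\le k_0$ is not affected by adding $ie_j$. Put $s=b_j+\gamma$ and
\[
V_i=\E\big[T^s\,\Omega_{\kappa+ie_j}(\zeta)\big].
\]
By \eqref{eq:OO} and $T\in I$, the ratio $V_i/\Omega_{\la+ie_j}(x)$ lies in $[H^{-1},H]$, for a constant $H$ independent of $n$ and $i$. The exponent in Lemma~\ref{lem:rows}(b) tends to $s$, so
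\[
\frac{V_{i+1}}{V_i}=(1+o(1))\,\frac{\E[T^{s+1}\Omega_{\kappa+ie_j}(\zeta)]}{\E[T^s\Omega_{\kappa+ie_j}(\zeta)]}.
\]

Fix $\delta>0$. For large $N$, and all $\zeta$ interlacing $x$, the logarithmic derivative of $\Omega_{\kappa+ie_j}(\zeta)$ in each coordinate $\zeta_l$ is at least $v(\zeta_l)-\delta$. Otherwise we could extract a marked sequence contradicting the hypothesis. Therefore
\[
\Omega_{\kappa+ie_j}(\zeta)\exp\Big(\int_I\xi_P\,(v-\delta)\frac{dt}t\Big)
\]
is increasing in $\zeta$. Since $T$ is decreasing, FKG shows that the last ratio of expectations does not decrease when $\Omega_{\kappa+ie_j}(\zeta)$ is replaced by $\exp(-\int_I\xi_P(v-\delta)\,dt/t)$. After this replacement it converges to $e^{B_{v-\delta}(b_j)}$.

Letting $\delta\to0$ gives $\limsup V_{i+1}/V_i\le e^{B_v(b_j)}$. With \eqref{eq:chain}, we get
\[
n\overline q_j\le nB_v(b_j)+2\log H.
\]
Now let $n\to\infty$.
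\end{proof}

Next we prepare the limit of Lemma~\ref{lem:rows}(c). Fix $z>\gamma$, choose $L$ with $(N+L)\theta\to z$, and write $P_0=P(\{0\})$. Lower the coordinates of $x$ to those of $\zeta$ one at a time, starting with the smallest. This gives
\[
\log\frac{\Omega_\la(x)}{\Omega_\la(\zeta)}=\int_0^C\xi_P(t)\,U(t)\,\frac{dt}t.
\]
Here $U(t)=u_\la(t\mid x')\ge0$, where $x'$ is the position of the other coordinates when $t$ is crossed.

The Cauchy transform of $P$ is positive on $(0,cP_0)$, so $\zeta_1\ge cP_0$. On the event $P_0\ge\delta$, all intermediate configurations therefore lie in $[c\delta,C]$. By interlacing, their empirical distribution functions are within $O(1/N)$ of that of $x$. Hence a bound by a continuous function, valid for all marked sequences with interval $[c\delta,C]$, holds for $U$ up to $o(1)$, uniformly on this event.

\begin{lemma}\label{lem:Q}
Let $(\la,x)$ be admissible, and let $v\ge0$ be bounded and measurable. Suppose that, for each $\delta>0$, we have $U\ge v-o(1)$ uniformly on the event $P_0\ge\delta$. Then
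\[
W_\nu(z)\le\E_z\exp\Big(-\int_0^C\xi_P\,v\,\frac{dt}t\Big).
\]
If $U=v+o(1)$ in the same sense, then equality holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rows}(c), the mean of $\Omega_\la(\zeta)/\Omega_\la(x)\in[0,1]$ tends to $W_\nu(z)$. On the event $P_0\ge\delta$, the functional $\int\xi_Pv\,dt/t$ is continuous in $P$. Pass to the limit, and then let $\delta\to0$. In the limit $P_0$ has the beta distribution with parameters $(z-\gamma,\gamma)$, so the discarded event has vanishing probability.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:ratio}}

\subsubsection*{Step 1: the bounded class}
Let $\nu$ have finite support. Lemmas~\ref{lem:q-to-u} and \ref{lem:u-to-q} give
\[
\overline q\le\Phi_\nu(\overline q),\qquad\underline q\ge\Phi_\nu(\underline q).
\]
By Corollary~\ref{cor:contr}, $\overline q\le q^\nu\le\underline q$, so all three are equal. Lemma~\ref{lem:q-to-u} then gives $u_\la(y_N\mid x')\to A_{\nu,q^\nu}(y)$ for all marked sequences. This holds for every interval $I$. So Lemma~\ref{lem:Q} yields
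\begin{equation}\label{eq:finite}
\E_z\exp\Big(-\int_0^\infty\xi_P\,A_{\nu,q^\nu}\frac{dt}t\Big)=W_\nu(z).
\end{equation}

\subsubsection*{Step 2: truncations give one-sided bounds}
From now on, $\nu\in\cP$ is arbitrary and we use the full class. For $K\in\supp\nu$, write $q^K=q^{\nu^K}$ and $u^K=A_{\nu^K,q^K}$. Define $q'\in\R^{J_{\nu^K}}$ by $q'_j=\overline q_j$ for $j\in J$, and $q'_j=q^K_j$ otherwise.

For $j\in J$ with $j<K$, Lemmas~\ref{lem:q-to-u} and \ref{lem:u-to-q} give
\[
q'_j\le B_{A_{\nu^K,q'}}(b_j)\le B_{A_{\nu^K,q'}}(b_j+h_K)=\Phi_{\nu^K}(q')_j.
\]
Corollary~\ref{cor:contr} implies $q'\le q^K$. Thus
\begin{equation}\label{eq:barrier}
\overline q_j\le q_j:=\inf_{K>j}q_j^K,\qquad\liminf u_\la(y_N\mid x')\ge u^K(y),
\end{equation}
where the second bound comes from Lemma~\ref{lem:q-to-u}. The right sides do not depend on $I$.

Put $\phi=\phi_{\nu,q}$ and $u=A_{\nu,q}$. Since $q_j\ge\log x_-$, the series $\phi$ converges at least on $[0,x_-]$. By Lemma~\ref{lem:AB}(a), $u\ge u^K$ wherever $\phi$ is finite. Finally, put
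\[
X_K=\exp\Big(-\int_0^\infty\xi_Pu^K\frac{dt}t\Big).
\]
By \eqref{eq:finite},
\begin{equation}\label{eq:XK}
\E_zX_K=W_{\nu^K}(z)\longrightarrow W_\nu(z)\qquad\text{as }K\to\sup\supp\nu.
\end{equation}

\subsubsection*{Step 3: the bounds on the ratios are attained}
Take a marked sequence with $y_N=c$, and a subsequence as in Lemma~\ref{lem:local}. By \eqref{eq:barrier}, the function $G(\ep)=Y(\ep)e^{q\cdot\ep}$ is increasing on $\cS$. We claim that it is constant. Suppose not.

The polynomials $\Omega_\la(y,x')/\Omega_{\la-\ep^\circ}(x')$ have nonnegative coefficients and converge on $(0,c]$ by \eqref{eq:local}. Hence $u_\la(y\mid x')$ converges locally uniformly on $(0,c)$ to
\[
u(y)+\frac{\Cov(|\ep|,G)}{\E\,G},
\]
where the means refer to the law defining $u(y)$. The function $|\ep|-\mathbf 1_{\ep\ne\ep^\circ}$ is increasing on $\cS$. So FKG gives
\[
\Cov(|\ep|,G)\ge\Cov(\mathbf 1_{\ep\ne\ep^\circ},G)=\operatorname{Prob}(\ep^\circ)\,\big(\E\,G-G(\ep^\circ)\big)>0.
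\]
Thus the limit exceeds $u$ by at least some $\eta>0$ on $[c/3,c/2]$.

Apply Lemma~\ref{lem:Q} to $x=(c,x')$. Only the first coordinate crosses points $t<c$, and it moves first. So we may take $v=u^K+\eta\mathbf 1_{(c/3,c/2)}$. Choose $p_*\in(0,1)$ with $3p_*/c<(1-p_*)/C$. If $P_0\le p_*$, the Cauchy transform of $P$ is negative on $(c/3,c/2)$, so $\xi_P=1$ there. We obtain
\[
W_\nu(z)\le\E_zX_K-\big(1-(2/3)^\eta\big)\,\E_z[X_K;\,P_0\le p_*].
\]
With \eqref{eq:XK}, this shows that $W_\nu(z)=\lim_K\E_z[X_K;\,P_0>p_*]$ for every $z>\gamma$.

Under $\E_z$ we have $P=P_0\delta_0+(1-P_0)P'$, where $P'\sim\Dir(\gamma\sigma)$ is independent of the beta variable $P_0$. Hence
\[
\frac{\Gamma(\gamma)\Gamma(z-\gamma)}{\Gamma(z)}\,W_\nu(z)=\lim_K\int_{p_*}^1p^{z-\gamma-1}(1-p)^{\gamma-1}g_K(p)\,dp,
\]
with functions $g_K\in[0,1]$ that do not depend on $z$. The integrals are entire in $z$ and locally uniformly bounded, so the left side extends to an entire function.

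On the other hand, $b_{k_0-1}<k_0-\gamma<b_{k_0}$. So $W_\nu/\Gamma$ does not vanish at $z=\gamma-k_0$, where $\Gamma(z-\gamma)$ has a pole. This contradiction proves the claim. Since $G(\ep^\circ)=1$ and the subsequence was arbitrary,
\begin{equation}\label{eq:Y}
Y_N(\ep)\longrightarrow e^{-q\cdot\ep},\qquad\ep\in\cS.
\end{equation}
As $Y_N$ does not involve the marked variable, \eqref{eq:Y} holds for every marked sequence.

Now let $(\kappa,x')$ be admissible, with $\kappa$ having a part $j\in J$. Let $\la=\kappa+e_j+\ep^{(j)}$. This partition is obtained from $\kappa$ by raising a part from $j$ to $j'$ and inserting a new part $k_0$. Then
\[
\frac{\Omega_{\kappa+e_j}(x')}{\Omega_\kappa(x')}=\frac{Y_N(\ep^{(j)})}{Y_N(\ep^{(j)}+e_j)}\longrightarrow e^{q_j}.
\]
This is the ratio limit in Theorem~\ref{thm:ratio}. If $\nu$ has finite support, it also applies to bounded sequences, so $q=q^\nu$.

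\subsubsection*{Step 4: convergence on the whole disc}
We show that $u_\la(y_N\mid x')$ is bounded for every marked sequence with $y<x_+$.

Fix $y'\in(y,x_+)$ and $z>\gamma$. Under $\E_z$, the measure $P$ almost surely charges $(y',\infty)$. Its Cauchy transform is then not analytic on this interval, so $\int_{y'}^\infty\xi_P\,dt/t>0$. Choose $\delta>0$ so small that $ye^\delta<y'$ and that this integral is at most $\delta$ with probability less than $W_\nu(z)/2$.

Apply Lemma~\ref{lem:rows}(c) at $\tilde x=(y_Ne^\delta,x')$. Suppose that $\int_{y'}^\infty\xi_P\,dt/t\ge\delta$. Then there is a point $\tilde\zeta$ with $\zeta\le\tilde\zeta\le\tilde x$, obtained from $\tilde x$ by lowering coordinates above $y'$, not below $y'$, by a total logarithmic amount $\delta$.

The vector $\log\tilde\zeta$ arises from $\log(y_N,x')$ by transfers from coordinates that stay at least $\log y'$ to a coordinate that stays below $\log y'$. By monotonicity, symmetry and convexity,
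\[
\Omega_\la(\zeta)\le\Omega_\la(\tilde\zeta)\le\Omega_\la(y_N,x')\le e^{-\delta u_\la(y_N\mid x')}\,\Omega_\la(\tilde x).
\]
On the complementary event we use $\Omega_\la(\zeta)\le\Omega_\la(\tilde x)$. Taking expectations gives
\[
W_\nu(z)\le\tfrac12W_\nu(z)+e^{-\delta u_\la(y_N\mid x')}+o(1),
\]
which proves boundedness.

By \eqref{eq:local} and \eqref{eq:Y},
\[
\Omega_\la(y,x')/\Omega_{\la-\ep^\circ}(x')\longrightarrow\phi(y)<\infty,\qquad0<y<x_+.
\]
The coefficients are nonnegative, so Vitali's theorem gives locally uniform convergence on $|y|<x_+$. For positive $y_i$, part (i) of Theorem~\ref{thm:main} follows by changing one variable at a time and enlarging $I$ if necessary. The complex case follows from Vitali's theorem in the same way.

\subsubsection*{Step 5: the functional equation}
By Step 4, $u_\la(y_N\mid x')\to u(y)=yR'(y)$ for all marked sequences with $y<x_+$. Apply Lemma~\ref{lem:Q} with $v=u\mathbf 1_{(0,y')}$, and let $y'\uparrow x_+$. This gives
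\[
W_\nu(z)\le\E_z\exp\Big(-\int_0^{x_+}\xi_P\,dR\Big).
\]
Since $u\ge u^K$, and $\xi_P=0$ beyond $x_+$, the right side is at most $\E_zX_K$. Now \eqref{eq:XK} proves the first equality in \eqref{eq:main}.

For the second, Frullani's formula and Tonelli's theorem give
\[
\log W_\nu(z)=\int_0^\infty e^{-zt}\sum_{j\ge0}\big(e^{-jt}-e^{-b_jt}\big)\frac{dt}t.
\]
Integrating over the intervals that support $\mu$ gives
\[
\gamma t\,M(-t)=e^{\gamma t}-(1-e^{-t})\sum_{j\ge0}e^{-b_jt}.
\]
Substituting this into the previous formula completes the proof of Theorem~\ref{thm:main}.

\subsubsection*{Step 6: the free energy}
Let $\la(t)$ have columns $\lfloor t\la'_j\rfloor$, for $0\le t\le1$. As $t$ increases, we build $\la$ one box at a time, adding simultaneous boxes from left to right. If $t_N\to t\in(0,1)$, the diagrams met at time $t_N$ form an admissible sequence with limit $(1-t)\delta_0+t\nu$.

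By the ratio limit and bounded convergence, the boxes in column $j+1$ contribute the $j$-th term of \eqref{eq:free} to the limit of $\frac1N\log\Omega_\la(x)$. They contribute zero if $h_j=0$. By Lemma~\ref{lem:rows}(a), the columns beyond the $K$-th contribute $O\big(\frac1N\sum_i(\la_i-K)^+\big)$. This is uniformly small for large $K$, because the means converge. Theorem~\ref{thm:ratio} follows. \qed

\begin{remark}\label{rem:recover}
Let $\sigma=\delta_1$. Then $q=0$ and $\phi(1)=1$. By Lemmas~\ref{lem:branch} and \ref{lem:P}, $\Omega_\la(y,1^{N-1})\to\phi(y)$ uniformly on the closed unit disc. Also $\xi_P=\mathbf 1_{(P_0,1)}$, so the left side of \eqref{eq:main} is $\E_z\,\phi(P_0)$.

If $\nu$ has finite support, then $\phi(1+w)=1+\sum c_nw^n/\gamma^{\uparrow n}$ by the definition of the quantized $\gamma$-cumulants. Since $\E_z(P_0-1)^n=(-1)^n\gamma^{\uparrow n}/z^{\uparrow n}$, expanding \eqref{eq:main} at $z=\infty$ gives \eqref{eq:CD}. The formal statement for arbitrary sequences $(\kappa_n)$ follows from this case by polynomiality, as at the end of the proof of \cite[Theorem 4.1]{CD2}.
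\end{remark}

\section{Densities of the limits of Jack measures}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
Put $W(z)=\E_z\exp(-\int\xi_P\,dR)$, a positive continuous function of $z>\gamma$. We have $\int\xi_P\,dt=\int x\,dP\le C(1-P_0)$, and $R'$ is bounded. Hence $W(z)\to1$ as $z\to\infty$.

The Cauchy identity reads
\[
\sum_\la Q_\la(\rho_N)P_\la(\zeta)=\exp\sum_iR_N(\zeta_i),\qquad\zeta\in[0,C]^N.
\]
Choose $z_N=(N+L)\theta\to z$. Summing Lemma~\ref{lem:rows}(c) over $\la$ gives
\[
\E\,W_\la(z_N)=\E\exp\Big(-\int\xi_P\,dR_N\Big)\longrightarrow W(z).
\]
Now apply the lemma twice, the second time with $\zeta$ in place of $x$ and with a new random measure $P'$. This gives
\[
\E\,W_\la(z_N)^2=\E\Big[e^{-\int\xi_P\,dR_N}\;\E\big(e^{-\int\xi_{P'}\,dR_N}\,\big|\,\zeta\big)\Big].
\]
By interlacing, the empirical measure of $\zeta$ tends to $\sigma$ uniformly. So the inner expectation tends to $W(z)$ uniformly, and the second moment tends to $W(z)^2$. Thus $W_\la(z_N)\to W(z)$ in probability.

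Realize all $\la$ on one probability space. Every subsequence has a further subsequence along which this convergence holds almost surely for all rational $z>\gamma$. Fix such an outcome. Since
\[
\sum_j\frac{h_j(\la)}{z_N+j}\le-\log W_\la(z_N),
\]
we have
\[
\limsup_N\sum_{j\ge z}\frac{h_j(\la)}j\le-2\log W(z).
\]
The right side tends to $0$ as $z\to\infty$. Hence the measures $\nu_\la$ are relatively compact in $\cP$.

Every limit point $\nu$ satisfies $W_\nu=W$, and this determines $\nu$. So $\nu_\la\to\nu$ in probability, and the empirical measure of the $\mathcal L_i$ tends to the corresponding $\mu$. Finally, $F=W_\nu/\Gamma$ is entire, with simple zeros $\ell_{k+1}=-b_k$. The inequalities, the asymptotics and the density follow from the definitions of $b_k$ and $\mu$.
\end{proof}

\begin{example}
For the Plancherel specialization with parameter $\eta/\theta$, we have $R(y)=\eta y$, so $\int\xi_P\,dR=\eta\int x\,dP$. The moments of the Dirichlet mean give
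\[
F(z)=\sum_{n\ge0}\frac{(-\eta)^ng_n}{\Gamma(z+n)},\qquad\text{where}\quad
\sum_{n\ge0}g_nw^n=\exp\Big(-\gamma\int\log(1-wx)\,\sigma(dx)\Big).
\]
For every $\sigma$, this function therefore has only real zeros, at mutual distance at least $1$. For $\sigma=\delta_1$ it is ${}_1F_1(\gamma;z;-\eta)/\Gamma(z)$, as in \cite[Theorem 7.1]{CD2}.
\end{example}

\begin{example}
Let $\sigma=\delta_1$ and $a\in(0,1)$. The pure alpha and pure beta measures of \cite{CD2} have $R(y)=-\eta\log(1-ay)$ and $R(y)=m\log(1+\frac{a}{1-a}y)$, with $m\in\Z_{\ge1}$. By Euler's integral, $\Gamma(z)F(z)$ equals
\[
{}_2F_1\Big(\gamma,\eta;z;\frac a{a-1}\Big)\qquad\text{and}\qquad{}_2F_1(-m,\gamma;z;a),
\]
respectively. Theorem~\ref{thm:crystal} gives both densities for all values of the parameters.

The results differ in two details from the printed formulas in \cite[Theorems 7.2 and 7.3]{CD2}. In the alpha case the zeros satisfy $\ell_{k+1}=-k+o(1)$, so the asymptotics assumed there must be shifted by one. In the beta case the support contains the additional last interval $[1-\ell_m,m]$.
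\end{example}

\end{document}
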